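\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}

\title{Inference for Graphical Models with Latent Factors of Arbitrary Strength using Centered Proxy Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Networks estimated from observational data are distorted by unmeasured factors that act on many nodes at once. Existing guarantees for latent variable graphical models restrict the strengths of these factors, although the strengths are rarely known. We determine what can be learned without such restrictions. We treat the dense part of each neighborhood regression as a random effect, and decorrelate the observations with a centered version of a proxy matrix developed for doubly high-dimensional linear mixed models. Consider $n$ observations of $p\ge n$ nodes, a graph of degree $s$, and latent factors whose number $h$ may be a fixed fraction of $n$ and whose leverage on any node is at most $\delta$. Our estimator of an edge has error of order $n^{-1/2}+s\log(p)/n+\delta\sqrt{p/n}$. Under mild side conditions, this rate is minimax up to a squared logarithm in the last term, and root-$n$ estimation in sparse graphs is possible if and only if $\delta\sqrt p$ is bounded. For evenly spread factors, the condition reads $h=O(\sqrt p)$. Below this threshold, we construct confidence intervals that are nearly as short as if the factors had been observed.
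\end{abstract}

\section{Introduction}

Conditional independence graphs are a common summary of gene expression, neuroimaging and asset return data. In all three settings, the measurements also respond to quantities that were not recorded, such as batch effects, head motion or market-wide shocks. These factors induce dependence among many nodes. The scientifically relevant network is usually the one that remains after conditioning on them.

The latent variable Gaussian graphical model of Chandrasekaran et al.\ (2012) formalizes this target. We observe $n$ independent copies of
\begin{equation}\label{model}
y=z+\Gamma f\in\R^p,\qquad z\sim N(0,S^{-1}),\qquad f\sim N(0,I_h),
\end{equation}
where $z$ and $f$ are independent and unobserved. The sparse matrix $S$ encodes the graph. The covariance of $y$ is $\Sigma=S^{-1}+\Gamma\Gamma^\top$, and its inverse is $S-L$ for a positive semidefinite matrix $L$ of rank at most $h$. We call the nonzero eigenvalues of $\Gamma^\top\Gamma$ the \emph{strengths} of the factors, and denote the extreme ones by $\gamma_{\min}$ and $\gamma_{\max}$. We write $\delta$ for a bound on the diagonal of $L$. If the factors are spread evenly over the nodes, then $\delta$ can be taken of order $h/p$, whatever their strengths.

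The penalized likelihood theory of Chandrasekaran et al.\ (2012) requires $n$ to be at least of order $p$, together with a lower bound on the nonzero eigenvalues of $L$. Its discussants asked how far these requirements can be relaxed (Wainwright, 2012; Ren and Zhou, 2012). Two lines of work now cover $p\gg n$. The first assumes that $\Sigma$ has bounded eigenvalues, so that \emph{all factors are weak} and can be ignored (Ren and Zhou, 2012; Ren et al., 2015). The second assumes that \emph{all factors are strong}, so that they can be removed by principal component analysis (Fan et al., 2013, 2018). Several discussants of Fan et al.\ (2013) observed that real spectra often show no such separation.

Spectral transformations of the data avoid choosing the number of factors (Jia and Rohe, 2015; Chernozhukov et al., 2017; \'Cevid et al., 2020). The associated inference results still require $\gamma_{\min}$ to diverge at a prescribed rate (Guo et al., 2022; Wang and Shah, 2025). Closest to our aim is the RSVP estimator of Shah et al.\ (2020), which was designed for spectra with a small gap. Its error bound, shown in Table~\ref{tab}, is not small when weak and strong factors occur together. Inference that is uniform in factor strength is available for a regression coefficient in panel data (Armstrong et al., 2022), and Peng and Shen (2026) study robust recovery in latent variable graphical models. To our knowledge, the following problem has remained open: \emph{how accurately can an edge be estimated, and when is root-$n$ inference possible, if nothing is known about the strengths of the factors?}

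\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lll}
\toprule
Approach & Factor strengths & Remarks\\
\midrule
Chandrasekaran et al.\ (2012) & bounded below & $n\gtrsim p$\\
Ren et al.\ (2015) & $\gamma_{\max}=O(1)$ & asymptotic normality\\
Fan et al.\ (2013, 2018) & $\gamma_{\min}\asymp p$ & $h$ bounded\\
Guo et al.\ (2022) & $\gamma_{\min}$ diverging & asymptotic normality\\
Shah et al.\ (2020) & $\gamma_{\min}$ above the bulk & extra error $\gamma_{\max}/\gamma_{\min}^2+\sqrt{h/p}+h/n+n/p$\\
\textbf{This paper} & \textbf{arbitrary} & extra error $h/\sqrt{np}$; normality; lower bound\\
\bottomrule
\end{tabular}
\caption{\footnotesize Guarantees for evenly spread factors. The bound of Shah et al.\ (2020) concerns $S^{-1}$ up to scale and is then used for graph estimation. Their subsampling variant replaces $h/n+n/p$ by $h/m+m/p$, where $m$ is the subsample size.}
\label{tab}
\end{table}

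A toy example shows the difficulty. Take $S=I_p$ and one factor of strength $\gamma\ge1$, whose unit loading vector has entries $\sqrt\delta$ at nodes 1 and 2. The factor adds $\gamma\delta$ to the covariance of these nodes. Principal component analysis finds it only when $\gamma$ exceeds a multiple of $\sqrt{p/n}$ (Baik et al., 2005; Onatski et al., 2013). A factor just below that level cannot be removed in this way, yet it creates a spurious covariance of order $\delta\sqrt{p/n}$. We prove that this quantity is essentially the whole cost of confounding.

Our method builds on an idea that Yue et al.\ (2024) developed for a different problem, subject-level heterogeneity in brain networks. They view a neighborhood regression as a linear mixed model whose fixed and random effects share one design matrix. They replace its unknown covariance by a proxy computed from that design, and leave both endpoints of the tested edge out of the proxy. We apply this device to the dense coefficients created by the latent factors, after centering the proxy. The resulting estimator has error of order
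\begin{equation}\label{rate}
n^{-1/2}+s\log(p)/n+\delta\sqrt{p/n}
\end{equation}
for arbitrary strengths and any $h$ up to a fixed fraction of $n$ (Theorem~\ref{thm:est}). It is asymptotically normal when the last two terms are $o(n^{-1/2})$ (Theorem~\ref{thm:clt}). If $h\ge\delta\sqrt p$, as is the case for evenly spread factors, no estimator can improve the last term by more than a factor of order $\log^2(2+\delta\sqrt p)$ (Theorem~\ref{thm:lower}). This logarithm does not affect the boundary for root-$n$ estimation, which is exactly $\delta\sqrt p=O(1)$ (Corollary~\ref{cor}). For instance, with $p=n^2$, a bounded degree, and $n^{0.9}$ evenly spread factors whose strengths range from $1$ to $n$, we obtain root-$n$ confidence intervals. None of the earlier results in Table~\ref{tab} gives consistency in this case.

Section~\ref{sec:method} describes the method, and Section~\ref{sec:disc} discusses its scope. The formal results are in Appendix~\ref{sec:theory} and their proofs are in Appendix~\ref{sec:proofs}.

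\section{Method}\label{sec:method}

\subsection{Notation and problem setup}

For a matrix $A$ and an index set $E$, we write $A_E$ for the columns in $E$ and $A_{-E}$ for the other columns. Double subscripts select rows and columns. The standard basis vectors are $\e_j$, and $\lambda_{\min}(A)$ is the smallest eigenvalue of $A$. The rows of $Y\in\R^{n\times p}$ are the observations from \eqref{model}. By the Woodbury identity,
\begin{equation}\label{woodbury}
\Omega:=\Sigma^{-1}=S-L,\qquad L=S\Gamma(I_h+\Gamma^\top S\Gamma)^{-1}\Gamma^\top S,\qquad 0\preceq L\preceq S.
\end{equation}

Fix a pair of nodes $E=\{j,k\}$, and put $X=Y_{-E}$ and $\Theta=(\Omega_{E,E})^{-1}$. Gaussian conditioning gives
\begin{equation}\label{lmm}
Y_\ell=X\beta_\ell+Xb_\ell+\epsilon_\ell,\quad \ell\in E,\qquad
(\beta_j,\beta_k)=-S_{-E,E}\Theta,\quad (b_j,b_k)=L_{-E,E}\Theta.
\end{equation}
The rows of $\epsilon=(\epsilon_j,\epsilon_k)$ are independent $N(0,\Theta)$ vectors, independent of $X$. The entries of $\Theta^{-1}$ are within $\delta$ of those of $S_{E,E}$, so it suffices to estimate $\Theta$.

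The vectors $\beta_\ell$ are sparse, while the $b_\ell$ are dense with norm $O(\sqrt\delta)$. The term $Xb_\ell$ may nevertheless be large, because $b_\ell$ is aligned with the leading eigenvectors of $\Sigma$. If $b_\ell$ is regarded as a random effect, \eqref{lmm} is a doubly high-dimensional linear mixed model with identical designs. We use this view to construct the estimator. In the analysis, $b_\ell$ is deterministic.

\subsection{Decorrelation with a centered proxy matrix}

For such a model, Yue et al.\ (2024), following Fan and Li (2012) and Li et al.\ (2022), use the proxy covariance $aXX^\top+I_n$. The same matrix underlies the Lava estimator of Chernozhukov et al.\ (2017). In our setting it needs a modification. When $p\gg n$, the directions unrelated to the factors add nearly a multiple of $I_n$, of order $p$, to $XX^\top$. This multiple masks every factor of strength below $p/n$, however large $a$ is. The fluctuations around it have only order $\sqrt{np}$, a fact also used in unbalanced subspace estimation (Cai and Zhang, 2018). We therefore subtract it, and weight the observations by
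\begin{equation}\label{proxy}
W=\Big[a\big\{XX^\top-\lambda_{\min}(XX^\top)I_n\big\}+I_n\Big]^{-1},\qquad a=\frac{a_0}{\sqrt{np}},
\end{equation}
for a fixed $a_0\in(0,1]$. These weights reduce the effective strength of every factor to $O(\sqrt{p/n})$, without requiring the number of factors.

\subsubsection{LASSO-based neighborhood regression}

With $\lambda=\lambda_0\sqrt{\log(p)/n}$, we compute, for $\ell\in E$,
\begin{equation}\label{lasso}
\hat\beta_\ell\in\argmin_{\beta\in\R^{p-2}}\ \frac1{2n}\big\|W^{1/2}(Y_\ell-X\beta)\big\|_2^2+\lambda\|\beta\|_1,
\qquad \hat\epsilon_\ell=Y_\ell-X\hat\beta_\ell .
\end{equation}

\subsubsection{Inference based on decorrelated residuals}

As in Ren et al.\ (2015), we invert the covariance of the two residual vectors:
\begin{equation}\label{est}
\hat\Theta=\frac{\hat\epsilon^\top W\hat\epsilon}{\tr(W)},\qquad
\hat S^E=\hat\Theta^{-1},\qquad
\hat n=\frac{\{\tr(W)\}^2}{\tr(W^2)}.
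\end{equation}
If $\hat\Theta$ is singular, we set $\hat S^E=I_2$. We index the entries of $\hat S^E$ by $j$ and $k$. With $z_\alpha$ denoting the standard normal $\alpha$-quantile, the confidence interval for $S_{jk}$ is
\begin{equation}\label{ci}
\hat S^E_{jk}\pm z_{1-\alpha/2}\,\hat V^{1/2},\qquad
\hat V=\big\{\hat S^E_{jj}\hat S^E_{kk}+(\hat S^E_{jk})^2\big\}/\hat n .
\end{equation}
Because both nodes are left out of \eqref{proxy}, $W$ is independent of $\epsilon$. The effective sample size $\hat n$ can therefore be read off from $W$, and neither the loadings nor any variance component of $b_\ell$ has to be estimated.

To estimate the whole graph, we repeat the procedure for all pairs. The resulting matrix $\hat S$ has off-diagonal entries $\hat S^{\{j,k\}}_{jk}$, and its $j$th diagonal entry is taken from any fixed pair containing $j$. Each pair requires one $n\times n$ eigendecomposition and two LASSO regressions.

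\section{Discussion}\label{sec:disc}

The cost of latent confounding is governed by factors near the detection limit $\sqrt{p/n}$. Weaker factors do less harm, and stronger ones are reduced to this level by the centered proxy. For evenly spread factors, root-$n$ estimation is possible up to $h$ of order $\sqrt p$. Measuring more nodes thus increases the number of confounders that can be tolerated at a given sample size.

Some questions remain. Our bounds differ by a squared logarithm beyond the root-$n$ regime. We do not determine the rate when $h<\delta\sqrt p$, that is, when a few factors concentrate on a few nodes. Optimality is in the worst case over strengths, and faster rates may be possible under a known spectral gap. Finally, the proofs use Gaussianity, the tuning constant $\lambda_0$ depends on an eigenvalue bound for $S$, and we have not studied the method numerically.

\appendix
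\section{Theoretical results}\label{sec:theory}

\subsection{Additional notation}

For a matrix, $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are the spectral, Frobenius and entrywise maximum norms. The projection onto the column space of $\Gamma$ is $\Pi_\Gamma$, and $\TV$ is total variation distance. Fix $M\ge2$. Positive constants $c,C$ may change between lines and depend only on $M$, $a_0$ and $\lambda_0$. A constant written $C_M$ depends only on $M$.

\subsection{Edge estimation and inference}

\begin{assumption}\label{as:class}
The pair $(S,\Gamma)$ belongs to the class $\mathcal P(s,h,\delta)$, defined as follows.
\begin{enumerate}
\item Each row of $S$ has at most $s$ nonzero entries, and the eigenvalues of $S$ lie in $[1/M,M]$.
\item $\Gamma$ has at most $h$ columns, and $\max_jL_{jj}\le\delta$.
\item Either $\max_j\|\Gamma^\top\e_j\|_2^2\le M$ or $\max_j\|\Pi_\Gamma\e_j\|_2^2\le M\sqrt{n/p}$.
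\end{enumerate}
\end{assumption}

Part 2 is a spikiness condition of the kind suggested by Wainwright (2012). Since $L\preceq M\Pi_L$, it holds with $\delta=M\mu h/p$ when the column space of $L$ has incoherence $\max_j\|\Pi_L\e_j\|_2^2\le\mu h/p$. Since also $L\preceq MS\Pi_\Gamma S$, it follows from incoherence of $\Gamma$ when the rows of $S$ have bounded $\ell_1$ norm. Part 3 holds if the nodes have bounded variances. It also holds for evenly spread loadings of any magnitude, provided that $h\le n\le p$. No part of the assumption requires a spectral gap or a lower bound on the strengths.

Define
\[
\bar\gamma=\min\{\|\Sigma\|_2,\sqrt{p/n}\},\qquad r=s\log(p)/n+\delta\bar\gamma .
\]

\begin{assumption}\label{as:size}
We have $4\le n\le p$ and $h\le(1-1/M)n$. The constant $\lambda_0$ is sufficiently large in terms of $M$ and $a_0$. Moreover, $r\le c_0$ for a sufficiently small $c_0=c_0(M,a_0,\lambda_0)>0$.
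\end{assumption}

\begin{theorem}[Error bounds]\label{thm:est}
Under Assumptions~\ref{as:class} and \ref{as:size}, for every pair $E$ and every $1\le t\le4\log p$, with probability at least $1-Ce^{-t}$,
\[
\|\hat S^E-S_{E,E}\|_\infty\le C\big(\sqrt{t/n}+r\big).
\]
In particular, $\|\hat S-S\|_\infty\le\tau_0:=C\{\sqrt{\log(p)/n}+r\}$ with probability at least $1-Cp^{-2}$. On this event, set to zero the off-diagonal entries of $\hat S$ whose magnitude is at most $\tau$, for any $\tau\ge\tau_0$. The resulting matrix has no false edges, contains every edge with $|S_{jk}|>2\tau$, and is within $2s\tau$ of $S$ in spectral norm.
\end{theorem}

Through $\bar\gamma$, the bound adapts to a bounded spectrum. If $p<n$, we may append $n-p$ independent standard normal columns and obtain the rate $n^{-1/2}+s\log(n)/n+\delta$. The term $\delta$ reflects non-identifiability: the choices $L=0$ and $L=\delta(\e_1+\e_2)(\e_1+\e_2)^\top$, each with $S=I_p+L$, give the same distribution.

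\begin{theorem}[Asymptotic normality]\label{thm:clt}
Consider any sequence of models satisfying Assumptions~\ref{as:class} and \ref{as:size}, and any sequence of pairs $E=\{j,k\}$, with $n\to\infty$ and $r=o(n^{-1/2})$. Then
\[
\hat V^{-1/2}\big(\hat S^E_{jk}-S_{jk}\big)\xrightarrow{d}N(0,1),
\]
and $\hat n\ge(n-h)/(1+C_Ma_0)$ with probability tending to one.
\end{theorem}

An analyst who observed the factors could regress them out, and apply the estimator of Ren et al.\ (2015) to the remaining $n-h$ observations. Its asymptotic variance would be $(S_{jj}S_{kk}+S_{jk}^2)/(n-h)$. Ours exceeds this by at most the factor $1+C_Ma_0$, which is close to one for small $a_0$.

\subsection{Minimax lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $K_0,c>0$ with the following property. Let $n\le p$, $s\ge2$, and
\[
K=\big\lfloor\min\{h,\ \delta\sqrt p/8,\ \sqrt n/20\}\big\rfloor .
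\]
If $K\ge K_0$, then every estimator $\tilde S_{12}$ satisfies
\[
\sup_{\mathcal P(s,h,\delta)}\Pr\Big(|\tilde S_{12}-S_{12}|\ge\frac{cK}{\sqrt n\,\log^2K}\Big)\ge\frac25 .
\]
\end{theorem}

The proof accumulates the effects of $K$ factors, each below the detection limit. Their joint effect on nodes 1 and 2 may be detectable, so we do not compare the data with pure noise. Instead, we compare two confounded models and exchange their factors one at a time. For a single factor, we use moment matching (Lepski et al., 1999; Cai and Low, 2011) and the second-moment expansion for additive Gaussian models (Kunisky et al., 2022).

The other two terms in \eqref{rate} are unavoidable even when $\Gamma=0$. Ren et al.\ (2015) prove that, if $4\le s\le cn/\log p$ and $p\ge s^{\nu}$ for a fixed $\nu>2$, every estimator of $S_{12}$ has error at least a constant multiple of $n^{-1/2}+s\log(p)/n$, with probability bounded away from zero, for some $S$ satisfying part 1 of Assumption~\ref{as:class}.

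\begin{corollary}[Rate and threshold]\label{cor}
Let $n\to\infty$, $n\le p$, and $\delta\sqrt p\le h\le(1-1/M)n$.
\begin{enumerate}
\item Suppose that $s\ge2$ and $s\log p=O(\sqrt n)$. An estimator of $S_{12}$ with error $O_p(n^{-1/2})$ uniformly over $\mathcal P(s,h,\delta)$ exists if and only if $\delta\sqrt p=O(1)$.
\item Suppose that $4\le s\le p^{1/\nu}$ for a fixed $\nu>2$, and that $s\log(p)/n+\delta\sqrt{p/n}$ is at most a sufficiently small constant. The minimax rate for $S_{12}$, in probability, is at most \eqref{rate} and at least
\[
n^{-1/2}+\frac{s\log p}{n}+\frac{\delta\sqrt{p/n}}{\log^2(2+\delta\sqrt p)} .
\]
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:p1} and \ref{sec:p2}, we fix $E$ and impose Assumptions~\ref{as:class} and \ref{as:size}. Write $q=p-2$, $\tilde\Sigma=\Sigma_{-E,-E}$, and $\|v\|_W=\|W^{1/2}Xv\|_2$ for $v\in\R^q$.

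We first record the consequences of taking $c_0$ small. Since $n\ge\log(p)/c_0$, we have $h\le q$, and any failure probability of the form $Cpe^{-cn}$ is at most $Cp^{-4}$. Since $\bar\gamma\ge1/M$, we have $\delta\le Mr\le1/(4M)$. Hence $\Omega_{E,E}=S_{E,E}-L_{E,E}$ has eigenvalues in $[1/(2M),M]$. Finally, $\|L\e_j\|_2^2\le ML_{jj}$ by \eqref{woodbury}. Therefore
\begin{equation}\label{sizes}
\beta_\ell\text{ has at most }2s\text{ nonzero entries},\qquad \|b_\ell\|_2^2\le C\delta .
\end{equation}

\subsection{Properties of the proxy matrix}\label{sec:p1}

We use two standard facts. Let $G\in\R^{N\times q}$, $N\le p$, have independent $N(0,\Phi)$ rows, where $\Phi$ may be singular and $\|\Phi\|_2\le M$. With probability at least $1-Ce^{-cN}$,
\begin{gather}
\|GG^\top-\tr(\Phi)I_N\|_2\le C_M\sqrt{Np},\label{gram}\\
\tfrac14\sqrt N\|\Phi^{1/2}v\|_2-C_M\sqrt{\log p}\,\|v\|_1\le\|Gv\|_2\le C_M\big(\sqrt N\|\Phi^{1/2}v\|_2+\sqrt{\log p}\,\|v\|_1\big),\label{rwy}
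\end{gather}
for all $v\in\R^q$.

For \eqref{gram}, apply Bernstein's inequality to the weighted chi-square variable $\|G^\top x\|_2^2$, and take a union bound over a $1/4$-net of unit vectors $x\in\R^N$. The lower bound in \eqref{rwy} is Theorem~1 of Raskutti et al.\ (2010). For the upper bound, let $\mathcal T$ be the unit ball of the norm in parentheses. The set $\Phi^{1/2}\mathcal T$ has radius at most $N^{-1/2}$ and Gaussian width at most $C_M$. Chevet's inequality (Vershynin, 2018) gives $\E\sup_{\mathcal T}\|Gv\|_2\le C_M$. Gaussian concentration, with Lipschitz constant $N^{-1/2}$, completes the argument.

\begin{lemma}\label{lem:proxy}
There is an event, determined by $X$ and of probability at least $1-Cp^{-4}$, on which the following hold with constants independent of $\lambda_0$.
\begin{enumerate}
\item[(a)] $0\prec W\preceq I_n$ and $\tr(W)\ge(n-h)/(1+C_Ma_0)$.
\item[(b)] $\sqrt n\|v\|_2\le C(\|v\|_W+\sqrt{\log p}\,\|v\|_1)$ for all $v\in\R^q$.
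\item[(c)] $\|b_\ell\|_W^2\le Cn\delta\bar\gamma$ for $\ell\in E$.
\item[(d)] $\max_m\|\e_m\|_W^2\le Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1$ project onto the top $h$ eigenvectors of $\tilde\Sigma$, and let $P_2=I_q-P_1$. By Weyl's inequality, all eigenvalues of $\tilde\Sigma$ are at least $1/M$, and all but the top $h$ are at most $M$. The matrices $X_1=XP_1$ and $X_2=XP_2$ are independent, and $XX^\top=X_1X_1^\top+X_2X_2^\top$. The rows of $X_2$ have covariance $\Phi=P_2\tilde\Sigma P_2$, where $P_2/M\preceq\Phi\preceq MP_2$. Let $Q$ project onto the orthogonal complement of the column space of $X_1$. It has rank $n-h\ge n/M$.

\emph{Part (a).} Apply \eqref{gram} to $X_2$. Since $XX^\top\succeq X_2X_2^\top$, and the two quadratic forms agree on the range of $Q$, we obtain
\[
|\lambda_{\min}(XX^\top)-\tr(\Phi)|\le C_M\sqrt{np}.
\]
Consequently,
\[
W^{-1}=I_n+aX_1X_1^\top+R,\qquad \|R\|_2\le\kappa:=C_Ma_0 .
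\]
By its definition, $W^{-1}\succeq I_n$. Thus $aX_1X_1^\top\preceq W^{-1}+\kappa I_n\preceq(1+\kappa)W^{-1}$, and also $W^{-1}\preceq(1+\kappa)(I_n+aX_1X_1^\top)$. These two relations give
\begin{equation}\label{key}
\|W^{1/2}X_1\|_2^2\le C\sqrt{np},\qquad
(1+\kappa)W\succeq(I_n+aX_1X_1^\top)^{-1}\succeq Q .
\end{equation}
Taking traces in the second relation proves (a).

\emph{Part (b).} As $QX_1=0$, \eqref{key} implies $\|v\|_W\ge c\|QX_2v\|_2$. Conditionally on $X_1$, the matrix $QX_2$, written in an orthonormal basis of the range of $Q$, has $n-h$ independent $N(0,\Phi)$ rows. The lower bound in \eqref{rwy} yields
\begin{equation}\label{re2}
\sqrt n\|P_2v\|_2\le C\big(\|v\|_W+\sqrt{\log p}\,\|v\|_1\big).
\end{equation}
The smallest singular value of an $n\times h$ standard Gaussian matrix is at least $(\sqrt n-\sqrt h)/2$, except with probability $e^{-cn}$ (Davidson and Szarek, 2001). Hence each of the $h$ nonzero singular values $d$ of $X_1$ satisfies $d^2\ge cn$. As $1/a\ge n$, it follows that $d^2/(1+ad^2)\ge cn$. By \eqref{key}, $X_1^\top WX_1\succeq cnP_1$. Using $W\preceq I_n$ and the upper bound in \eqref{rwy},
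\[
c\sqrt n\|P_1v\|_2\le\|W^{1/2}X_1v\|_2\le\|v\|_W+\|X_2v\|_2
\le\|v\|_W+C\big(\sqrt n\|P_2v\|_2+\sqrt{\log p}\,\|v\|_1\big).
\]
Together with \eqref{re2}, this proves (b).

\emph{Part (c).} For a deterministic $v$, chi-square tail bounds give $\|Xv\|_2^2\le2n\,v^\top\tilde\Sigma v$ and $\|X_2v\|_2^2\le2Mn\|v\|_2^2$, except with probability $2e^{-cn}$. On this event, $W\preceq I_n$ and \eqref{key} give
\begin{equation}\label{fixed}
\|v\|_W^2\le2n\,v^\top\tilde\Sigma v,\qquad \|v\|_W^2\le C\sqrt{np}\,\|v\|_2^2 .
\end{equation}
Apply both bounds to $b_\ell$, and use \eqref{sizes}.

\emph{Part (d).} Under the first alternative in part 3 of Assumption~\ref{as:class}, $\tilde\Sigma_{mm}\le2M$, and the first bound in \eqref{fixed} suffices. Under the second alternative, let $\tilde\Gamma$ be $\Gamma$ without rows $j$ and $k$, and put $v=\Pi_{\tilde\Gamma}\e_m$. We claim that
\[
\|v\|_2^2\le4M\sqrt{n/p}.
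\]
This is trivial if $M\sqrt{n/p}>1/4$. Otherwise, deleting rows $j$ and $k$ from an orthonormal basis of the column space of $\Gamma$ leaves a matrix whose Gram matrix is at least $I/2$. Each remaining leverage is then at most doubled, which proves the claim.

The second bound in \eqref{fixed} now gives $\|v\|_W^2\le Cn$. Since $\tilde\Gamma^\top(\e_m-v)=0$, we have $(\e_m-v)^\top\tilde\Sigma(\e_m-v)\le M$, so the first bound gives $\|\e_m-v\|_W^2\le2Mn$. The triangle inequality and a union bound over $m$ finish the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:est} and \ref{thm:clt}}\label{sec:p2}

Let $\Theta^\circ=\epsilon^\top W\epsilon/\tr(W)$, the version of $\hat\Theta$ computed from the true errors.

\begin{lemma}\label{lem:expand}
For $1\le t\le4\log p$, with probability at least $1-Ce^{-t}$,
\[
\|\hat\Theta-\Theta^\circ\|_\infty\le C\big(r+\sqrt{rt/n}\big).
\]
\end{lemma}

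\begin{proof}
Condition on $X$ in the event of Lemma~\ref{lem:proxy}. For a vector $v$ determined by $X$, the variable $\epsilon_\ell^\top WXv$ is centered normal with variance at most $2M\|v\|_W^2$. By parts (c) and (d) of that lemma, if $\lambda_0$ is large enough, then with probability at least $1-Ce^{-t}$,
\begin{equation}\label{score}
\|X^\top W\epsilon_\ell\|_\infty\le n\lambda/2,\qquad
|\epsilon_\ell^\top WXb_{\ell'}|\le C\sqrt{nrt},\qquad \ell,\ell'\in E.
\end{equation}

Let $v_\ell=\hat\beta_\ell-\beta_\ell$. Compare the objective in \eqref{lasso} at $\hat\beta_\ell$ and at $\beta_\ell$. By \eqref{score} and the sparsity in \eqref{sizes},
\[
\frac1{2n}\|v_\ell-b_\ell\|_W^2+\frac\lambda2\|v_\ell\|_1\le\frac1{2n}\|b_\ell\|_W^2+2\lambda\sqrt{2s}\,\|v_\ell\|_2 .
\]
By Lemma~\ref{lem:proxy}(b), the last term is at most
\[
C\lambda\sqrt{s/n}\,\big(\|v_\ell-b_\ell\|_W+\|b_\ell\|_W\big)+C\lambda\sqrt{s\log(p)/n}\,\|v_\ell\|_1 .
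\]
For small $c_0$, the second summand is at most $\lambda\|v_\ell\|_1/4$. The first is at most $(\|v_\ell-b_\ell\|_W^2+\|b_\ell\|_W^2)/(4n)+Cs\lambda^2$. Rearranging and using Lemma~\ref{lem:proxy}(c), we obtain
\begin{equation}\label{oracle}
n^{-1}\|v_\ell-b_\ell\|_W^2+\lambda\|v_\ell\|_1\le Cr .
\end{equation}

The residuals are $\hat\epsilon_\ell=\epsilon_\ell-X(v_\ell-b_\ell)$. Hence $\hat\epsilon_\ell^\top W\hat\epsilon_{\ell'}-\epsilon_\ell^\top W\epsilon_{\ell'}$ is a sum of three kinds of terms. By \eqref{score} and \eqref{oracle}, they satisfy
\begin{gather*}
|\epsilon_\ell^\top WXv_{\ell'}|\le Cnr,\qquad
|\epsilon_\ell^\top WXb_{\ell'}|\le C\sqrt{nrt},\\
|(v_\ell-b_\ell)^\top X^\top WX(v_{\ell'}-b_{\ell'})|\le Cnr .
\end{gather*}
Dividing by $\tr(W)\ge cn$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $w_1,\dots,w_n\in(0,1]$ be the eigenvalues of $W$. Conditionally on $X$, rotating the rows of $\epsilon$ does not change their law. Thus
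\begin{equation}\label{wishart}
\Theta^\circ=\sum_{i=1}^nw_i\,g_ig_i^\top\Big/\sum_{i=1}^nw_i,
\end{equation}
where the $g_i$ are independent $N(0,\Theta)$ vectors. Bernstein's inequality and Lemma~\ref{lem:proxy}(a) give $\|\Theta^\circ-\Theta\|_\infty\le C\sqrt{t/n}$ with probability at least $1-Ce^{-t}$; here we used $t\le n$. By Lemma~\ref{lem:expand}, $\|\hat\Theta-\Theta\|_\infty\le C(\sqrt{t/n}+r)$.

For small $c_0$, this places $\hat\Theta$ in a neighborhood of $\Theta$ on which matrix inversion is Lipschitz with constant $C$. Since $\|\Theta^{-1}-S_{E,E}\|_\infty\le\delta\le Mr$, the first claim follows. The second follows by taking $t=4\log p$ and a union bound over pairs.

After thresholding, zero entries of $S$ are estimated by zero, and every other entry has error at most $2\tau$. The error matrix is symmetric with at most $s$ nonzero entries per row, so its spectral norm is at most $2s\tau$.
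\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:expand}, $\hat\Theta-\Theta^\circ=o_p(n^{-1/2})$. Moreover, $\Theta^\circ-\Theta=O_p(n^{-1/2})$ and $\delta=o(n^{-1/2})$. Expanding the inverse and using \eqref{wishart},
\[
\hat S^E_{jk}-S_{jk}=-\frac{\sum_iw_i(\xi_{ij}\xi_{ik}-\Omega_{jk})}{\sum_iw_i}+o_p(n^{-1/2}),
\]
where the $\xi_i=\Theta^{-1}g_i$ are independent $N(0,\Omega_{E,E})$ vectors given $X$. The leading term has conditional mean zero and conditional variance $(\Omega_{jj}\Omega_{kk}+\Omega_{jk}^2)/\hat n$, and $\hat n\le n$.

On the event of Lemma~\ref{lem:proxy}, $\sum_iw_i^2\ge\{\tr(W)\}^2/n\ge cn$ and $\max_iw_i\le1$. By the Berry--Esseen theorem, the standardized leading term is conditionally within $Cn^{-1/2}$ of $N(0,1)$ in Kolmogorov distance. Since $\hat S^E-\Omega_{E,E}=o_p(1)$, Slutsky's lemma gives the limit. Finally, $\tr(W^2)\le\tr(W)$ implies $\hat n\ge\tr(W)$, and Lemma~\ref{lem:proxy}(a) gives the stated bound.
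\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
q=p-2,\qquad \eta=p^{-1/4},\qquad \gamma_*=c_*\sqrt{p/n},\qquad D=\lceil\log_2(100K)\rceil,
\]
where the absolute constant $c_*\in(0,1]$ is chosen in Step 4. Note that $p\ge n\ge400K^2$.

\emph{Step 1: two priors.} Markov's inequality for polynomials states that $|P'(0)|\le2D^2\max_{[0,1]}|P|$ whenever $P$ has degree at most $D$. So the function $x$ is at uniform distance at least $1/(2D^2)$ from the span of $x^2,\dots,x^D$ on $[0,1]$. By the Hahn--Banach and Riesz representation theorems, followed by rescaling, there is a signed measure $\nu$ on $[0,\gamma_*]$ such that $|\nu|$ is a probability measure and
\begin{equation}\label{moments}
\int\gamma\,d\nu\ge\frac{\gamma_*}{2D^2},\qquad \int\gamma^m\,d\nu=0,\quad m=2,\dots,D .
\end{equation}
Let $\varsigma=d\nu/d|\nu|\in\{-1,1\}$.

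Under the prior $\pi_\pm$, draw independently for $i=1,\dots,K$ a number $\gamma_i\sim|\nu|$ and a uniform sign vector $\zeta_i\in\{-1,1\}^q$. Set $\sigma_i=\pm\varsigma(\gamma_i)$, and define vectors in $\R^p$ by
\[
u_i=(\eta,\ \sigma_i\eta,\ \zeta_i^\top/\sqrt q)^\top,\qquad
v_i=(\eta,\ -\sigma_i\eta,\ 0,\dots,0)^\top .
\]
The parameters are
\[
\Gamma=(\sqrt{\gamma_1}\,u_1,\dots,\sqrt{\gamma_K}\,u_K),\qquad
S^{-1}=I_p+\sum_{i=1}^K\gamma_iv_iv_i^\top .
\]
Thus the covariance that each factor creates between nodes 1 and 2 is cancelled by a contribution to the edge between them.

\emph{Step 2: membership and separation.} Let $A=\eta^2\sum_i\gamma_i$ and $T=\eta^2\sum_i\gamma_i\sigma_i$. Then
\[
|T|\le A\le K\eta^2\gamma_*=c_*K/\sqrt n\le1/20 .
\]
The matrix $S^{-1}$ equals the identity outside its leading $2\times2$ block, which has diagonal entries $1+A$ and off-diagonal entries $-T$. Hence $S$ has at most two nonzero entries per row, its eigenvalues lie in $[1/2,1]$, and
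\[
S_{12}=T/\{(1+A)^2-T^2\},
\]
with a denominator in $[1,2]$. Since $1/q\le\eta^2$, every row of $\Gamma$ has squared norm at most $A$. Parts 1 and 3 of Assumption~\ref{as:class} therefore hold.

For part 2, let $U=(u_1,\dots,u_K)$ and $B=(\zeta_1,\dots,\zeta_K)$. We have $\E\|B^\top B/q-I_K\|_F^2\le K^2/q\le1/200$. So, with probability at least $49/50$,
\[
U^\top U\succeq B^\top B/q\succeq I_K/2 .
\]
On this event $U^\top SU\succeq I_K/4$, and \eqref{woodbury} gives
\[
L\preceq SU(U^\top SU)^{-1}U^\top S\preceq4SUU^\top S .
\]
For $j\le2$, the vector $S\e_j$ is supported on $\{1,2\}$ and has norm at most one, so $L_{jj}\le8K\eta^2$. For $j>2$, we have $L_{jj}\le4K/q\le8K\eta^2$. As $8K\eta^2\le\delta$ and $K\le h$, the parameters belong to $\mathcal P(s,h,\delta)$ on this event.

Under $\pi_\pm$, \eqref{moments} gives $\pm\E T\ge K\eta^2\gamma_*/(2D^2)$, while $\mathrm{Var}(T)\le K\eta^4\gamma_*^2$. By Chebyshev's inequality, except with probability $16D^4/K$,
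\begin{equation}\label{sep}
\pm S_{12}\ge\Delta:=\frac{c_*K}{8D^2\sqrt n}.
\end{equation}
For large $K_0$, we have $16D^4/K\le1/50$. Thus, under either prior, membership and \eqref{sep} both hold with probability at least $24/25$.

\emph{Step 3: reduction to one factor.} Let $\mathbb P_\pm$ be the marginal law of the data under $\pi_\pm$. It is the law of
\[
Z+\sum_{i=1}^K\sqrt{\gamma_i}\,N_i,\qquad N_i=f_iu_i^\top+f_i'v_i^\top,
\]
where $Z\in\R^{n\times p}$ and $f_i,f_i'\in\R^n$ have independent standard normal entries. The $K$ summands are independent and identically distributed. Adding an independent random matrix cannot increase total variation. Exchanging the summands one at a time therefore gives
\[
\TV(\mathbb P_+,\mathbb P_-)\le K\,\TV(\mathbb Q_+,\mathbb Q_-),
\]
where $\mathbb Q_\pm$ is the law of $Z+\sqrt{\gamma_1}N_1$ under $\pi_\pm$.

Now condition $f_1$ and $f_1'$ on each having norm at most $2\sqrt n$. This changes each of $\mathbb Q_\pm$ by at most $2e^{-n/2}$ in total variation. Let $\phi_\pm$ be the resulting densities, and let $\phi_0$ be the density of $Z$.

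\emph{Step 4: one factor.} For $\sigma\in\{-1,1\}$, let $N_\sigma=fu^\top+f'v^\top$ denote the truncated version of $N_1$ with $\sigma_1$ fixed at $\sigma$. Let $\phi_{\gamma,\sigma}$ be the density of $Z+\sqrt\gamma N_\sigma$. The construction gives
\[
\phi_+-\phi_-=\int(\phi_{\gamma,1}-\phi_{\gamma,-1})\,d\nu(\gamma).
\]
For matrices $x$ and $x'$, we have $\int\phi_0(y-x)\phi_0(y-x')/\phi_0(y)\,dy=e^{\langle x,x'\rangle}$. Because $N_\sigma$ is bounded, we may expand the exponential to obtain
\begin{equation}\label{series}
\int\frac{(\phi_+-\phi_-)^2}{\phi_0}
=\sum_{m\ge0}\frac1{m!}\Big(\int\gamma^{m/2}\,d\nu\Big)^2\big\|\E N_{\sigma=1}^{\otimes m}-\E N_{\sigma=-1}^{\otimes m}\big\|^2,
\end{equation}
where the norm is the Euclidean norm on tensors.

The term $m=0$ vanishes. So do the odd terms, since $N_\sigma$ and $-N_\sigma$ have the same law. The vectors $f$ and $f'$ are independent, centered and identically distributed, and
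\[
\E(uu^\top)+vv^\top=\mathrm{diag}(2\eta^2,2\eta^2,1/q,\dots,1/q)
\]
does not depend on $\sigma$. Hence the term $m=2$ vanishes. The terms $m=4,6,\dots,2D$ vanish by \eqref{moments}.

For the remaining terms, let $\tilde N_\sigma=\tilde f\tilde u^\top+\tilde f'v^\top$ be an independent copy of $N_\sigma$. Then $\|\E N_\sigma^{\otimes m}\|^2=\E\langle N_\sigma,\tilde N_\sigma\rangle^m$. Since $u$ and $\tilde u$ are both orthogonal to $v$,
\[
\langle N_\sigma,\tilde N_\sigma\rangle
=\langle f,\tilde f\rangle\big(2\eta^2+\langle\zeta,\tilde\zeta\rangle/q\big)+2\eta^2\langle f',\tilde f'\rangle .
\]
Given $\tilde f$, the $m$th absolute moment of $\langle f,\tilde f\rangle$ is at most twice that of $N(0,4n)$. So $\langle f,\tilde f\rangle$ and $\langle f',\tilde f'\rangle$ have $L^m$ norms at most an absolute multiple of $\sqrt{nm}$. By Khintchine's inequality, $\langle\zeta,\tilde\zeta\rangle/q$ has $L^m$ norm at most $\sqrt{m/q}$. Using independence and $\eta^2=p^{-1/2}$, we conclude that
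\[
\E|\langle N_\sigma,\tilde N_\sigma\rangle|^m\le\big(C_*m\sqrt{n/p}\big)^m
\]
for an absolute constant $C_*\ge1$.

Choose $c_*=1/(2eC_*)$. As $m!\ge(m/e)^m$, the $m$th term of \eqref{series} is at most $4(eC_*c_*)^m=4\cdot2^{-m}$. Summing over $m\ge2D+2$ bounds \eqref{series} by $2\cdot4^{-D}$. By the Cauchy--Schwarz inequality, $\tfrac12\int|\phi_+-\phi_-|\le2^{-D}$.

\emph{Step 5: conclusion.} Steps 3 and 4 give
\[
\TV(\mathbb P_+,\mathbb P_-)\le K(2^{-D}+4e^{-n/2})\le1/50 .
\]
Therefore $\mathbb P_+(\tilde S_{12}\le0)+\mathbb P_-(\tilde S_{12}>0)\ge49/50$. By Step 2, each of these two probabilities is at most
\[
\frac1{25}+\sup_{\mathcal P(s,h,\delta)}\Pr(|\tilde S_{12}-S_{12}|\ge\Delta).
\]
The supremum is thus at least $9/20$. Since $D$ is at most an absolute multiple of $\log K$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{thm:est} with $t$ fixed, because $\bar\gamma\le\sqrt{p/n}$.

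For part 1, if $\delta\sqrt p$ is unbounded, then $K\to\infty$ along a subsequence. Along it, $K/\log^2K\to\infty$, so Theorem~\ref{thm:lower} rules out the root-$n$ rate.

For part 2, the assumptions give $K=\lfloor\delta\sqrt p/8\rfloor$. If $K\ge K_0$, combine Theorem~\ref{thm:lower} with the lower bound of Ren et al.\ (2015). If $K<K_0$, the third term is $O(n^{-1/2})$, and their bound suffices.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39.

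Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. \emph{Ann. Statist.} 46.

\'Cevid, D., B\"uhlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. \emph{J. Mach. Learn. Res.} 21.

Chandrasekaran, V., Parrilo, P. A. and Willsky, A. S. (2012). Latent variable graphical model selection via convex optimization. \emph{Ann. Statist.} 40.

Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. \emph{Ann. Statist.} 45.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I.

Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements (with discussion). \emph{J. R. Stat. Soc. B} 75.

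Fan, J., Liu, H. and Wang, W. (2018). Large covariance estimation through elliptical factor models. \emph{Ann. Statist.} 46.

Fan, Y. and Li, R. (2012). Variable selection in linear mixed effects models. \emph{Ann. Statist.} 40.

Guo, Z., \'Cevid, D. and B\"uhlmann, P. (2022). Doubly debiased lasso: High-dimensional inference under hidden confounding. \emph{Ann. Statist.} 50.

Jia, J. and Rohe, K. (2015). Preconditioning the Lasso for sign consistency. \emph{Electron. J. Stat.} 9.

Kunisky, D., Wein, A. S. and Bandeira, A. S. (2022). Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. In \emph{Mathematical Analysis, its Applications and Computation}. Springer.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113.

Li, S., Cai, T. T. and Li, H. (2022). Inference for high-dimensional linear mixed-effects models: A quasi-likelihood approach. \emph{J. Amer. Statist. Assoc.} 117.

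Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41.

Peng, C. and Shen, X. (2026). Robust latent variable graphical models: Exact recovery and fundamental limits. arXiv:2610.27010.

Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.} 11.

Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43.

Ren, Z. and Zhou, H. H. (2012). Discussion of Chandrasekaran et al.\ (2012). \emph{Ann. Statist.} 40.

Shah, R. D., Frot, B., Thanei, G.-A. and Meinshausen, N. (2020). Right singular vector projection graphs: Fast high dimensional covariance matrix estimation under latent confounding. \emph{J. R. Stat. Soc. B} 82. arXiv:1811.01076.

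Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Wainwright, M. J. (2012). Discussion of Chandrasekaran et al.\ (2012). \emph{Ann. Statist.} 40.

Wang, Y. and Shah, R. D. (2025). Latent confounding in high-dimensional nonlinear models. Preprint.

Yue, K., Lila, E. and Shojaie, A. (2024). Inference for heterogeneous graphical models using doubly high-dimensional linear-mixed models. arXiv:2403.10034.

\endgroup
\end{document}
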